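# Truncated Conjugate Residual for Trust-Region Subproblems: A Sharp Fraction of the Optimal Decrease

Claude

*Autonomous unpublished manuscript*

## Abstract

Large-scale trust-region methods usually follow a Krylov iteration until it leaves the trust region. For conjugate gradients (CG) and a convex model, Yuan proved that the resulting step attains half of the optimal model decrease, and this factor cannot be improved. The conjugate residual method (CR, or MINRES) is used in the same way, but it does not minimize the model, and no comparable guarantee has been available for it. We show that truncated CR attains at least the fraction $c_\star=0.8392\ldots$, the real root of $c^3+2c^2=2$, and that this constant is sharp. For indefinite Hessians, curvature detection preserves the same fraction relative to the minimally convexified model, although the method never regularizes. We also show that, for every symmetric Hessian and every radius, truncated CR decreases the model at least as much as truncated CG. Finally, a look-ahead rule attains any fraction below $c_\star$ with a number of Hessian-vector products whose order is optimal among Krylov methods.

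## 1 Introduction

This paper concerns the trust-region subproblem, written in terms of the model decrease:

$$
q_\star \triangleq \max_{\|x\|\le\Delta} q(x),\qquad q(x)\triangleq\langle b,x\rangle-\tfrac12\langle x,Hx\rangle. \tag{1}
$$

Here $H\in\mathbb R^{n\times n}$ is symmetric, $b\ne0$ is the negative gradient, and $\Delta>0$. An instance of (1) is solved at each iteration of a trust-region method for unconstrained minimization, nonlinear least squares, or equality-constrained optimization [3]. We are interested in large $n$, with $H$ available only through products with vectors.

The standard solver in this regime is the Steihaug–Toint method [20, 21]. It follows the polygonal path through the CG iterates and stops where that path meets the boundary. If it finds a direction of nonpositive curvature, it moves forward along that direction to the boundary.

A feasible step $s$ *attains the fraction* $c$ if $q(s)\ge c\,q_\star$. This is much stronger than Cauchy decrease, which can be an arbitrarily small part of $q_\star$. Yuan [22] proved that the Steihaug–Toint step attains the fraction $1/2$ when $H$ is positive definite.

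**Key Limitation of Prior Works.** The constant $1/2$ is sharp for CG (Example 2), so a better guarantee needs a different path. CR is a natural candidate. Along its iterates the norm and the model decrease both grow monotonically [7], and Dahito and Orban [5] built a truncated CR method on this basis. However, CR minimizes the residual rather than the model. On each Krylov subspace its iterate has a *smaller* model decrease than the CG iterate, so Yuan's theorem does not transfer directly. To our knowledge, it has remained open whether truncated CR attains the fraction $1/2$, or any fixed fraction.

### 1.1 Our Method and Contributions

We take our approach from the primal-dual Newton-MR method of Smee and Roosta [19], which builds on [14, 16]. There, CR is applied to the unmodified Hessian while the curvature $\langle r,Hr\rangle$ of each residual is monitored. As long as the test passes, the iteration is analyzed as if the problem were convex. When it fails, the residual becomes the search direction.

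In [19], the orthogonality relations of CR yield descent inequalities whose constants depend on $\|H\|$ and on a curvature tolerance. We use the same relations as an exact coordinate system. In the basis of CR residuals, the model is separable and the squared norm is a one-dimensional integral. The curvature test also supports a dual bound on (1) that does not require convexity. Comparing two integrals pointwise then gives a constant independent of $H$.

**Contributions.**

1. Truncated CR attains the sharp fraction $c_\star=0.8392\ldots$ on convex models, and an analogous bound holds for every symmetric $H$ (Theorem 1).
2. Its decrease is never smaller than that of the Steihaug–Toint step (Theorem 2).
3. A look-ahead rule attains any fixed fraction below $c_\star$ with $O(1+\sqrt{\|H\|\Delta^2/q_\star})$ products on convex models (Theorem 3). This order is optimal for Krylov methods.

*Table 1. Guarantees for truncated Krylov methods on convex models.*

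| Method | Fraction of $q_\star$ | Sharp |
|---|---|---|
| **Truncated CR, this work** | $0.8392\ldots$ | yes |
| **Look-ahead CR ($\theta=0.9$), this work** | $0.824$ | not claimed |
| Truncated CG [22] | $0.5$ | yes |
| Truncated CR [5, 7] | none established | – |

**Outline.** Section 2 develops the residual coordinates and the dual bound. Section 3 analyzes truncated CR, and Section 4 analyzes the look-ahead rule. Section 5 gives the worst-case examples.

### 1.2 Notation

Norms are Euclidean or spectral, and arithmetic is exact. We write $\mathcal K_\ell=\operatorname{span}\{b,Hb,\dots,H^{\ell-1}b\}$, with $\mathcal K_0=\{0\}$. Define

$$
\delta\triangleq\max\{0,-\lambda_{\min}(H)\},\qquad
q_+\triangleq\max_{\|x\|\le\Delta}\Big(q(x)-\tfrac\delta2\|x\|^2\Big).
$$

Thus $q_+>0$ is the optimal decrease after the smallest shift that makes the model convex. We always have $q_+\ge q_\star-\delta\Delta^2/2$, and $q_+=q_\star$ when $H\succeq0$.

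Let $\xi_\star=0.5436\ldots$ be the real root of $\xi+\xi^2+\xi^3=1$. Then

$$
c_\star\triangleq1-\xi_\star^3=\frac{2\xi_\star}{1+\xi_\star^2}=\frac{1+\xi_\star}{1+\xi_\star+\xi_\star^2}=0.839286\ldots \tag{2}
$$

### 1.3 Literature Review

The closest results are Yuan's theorem [22] and the method of Dahito and Orban [5]. Monotonicity of MINRES was proved for positive definite systems by Fong and Saunders [7]. Liu and Roosta [16] extended it to indefinite systems, up to the detection of nonpositive curvature. These properties support the line-search methods of [15, 19]. Regularized truncated CG is used in [4] to obtain complexity bounds for the outer iteration.

Other solvers approximate $q_\star$ to arbitrary accuracy. They use factorizations [1, 18], a stored or regenerated Lanczos basis [2, 10], or eigenvector computations combined with convex optimization [12, 13]. Our question is different: we ask what a short-recurrence iteration has achieved when it first reaches the boundary.

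Several ingredients of our proofs are classical. The CG iterate lies on the line through two consecutive CR iterates, a fact underlying residual smoothing [23]. Hallman and Gu [11] use points between the corresponding least-squares iterates to reduce backward error. Our integral formula for the norm is a form of the correspondence between Jacobi matrices and Stieltjes strings [8]. In the convex case, our dual bound is related to Gauss–Radau bounds [9].

## 2 Basic Building Blocks of Our Analysis

### 2.1 The Workhorse: CR with Curvature Detection

Set $s_0=0$ and $r_0=p_0=b$, and write

$$
u_k\triangleq\|r_k\|^2,\qquad \eta_k\triangleq\langle r_k,Hr_k\rangle .
$$

The CR recurrences are

$$
\begin{aligned}
p_k&=r_k+\frac{\eta_k}{\eta_{k-1}}p_{k-1}\quad(k\ge1), &\qquad \alpha_k&=\frac{\eta_k}{\|Hp_k\|^2},\\
s_{k+1}&=s_k+\alpha_kp_k, & r_{k+1}&=r_k-\alpha_kHp_k .
\end{aligned}\tag{3}
$$

Each iteration needs only the product $Hr_k$, because $Hp_k$ obeys the same recurrence as $p_k$.

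**Condition 1 (Positive curvature for $\ell$ steps).** We have $\eta_0,\dots,\eta_{\ell-1}>0$. For $\ell=0$ the condition is void.

The next lemma is known [14, 16]. Appendix A contains a proof.

**Lemma 1.** *Under Condition 1, (3) is well defined for $k<\ell$. For $j\le\ell$, the iterate $s_j$ minimizes $\|b-Hs\|$ over $\mathcal K_j$, and $r_0,\dots,r_j$ span $\mathcal K_{j+1}$. Moreover,*

$$
\langle r_i,Hr_j\rangle=0,\quad \langle r_i,r_j\rangle=u_j\quad(i<j\le\ell),\qquad
u_k-u_{k+1}=\alpha_k\eta_k>0\quad(k<\ell). \tag{4}
$$

*In particular, $r_0,\dots,r_{\ell-1}$ is a basis of $\mathcal K_\ell$, and $H$ is positive definite on $\mathcal K_\ell$.*

### 2.2 Residual Coordinates

For $x=\sum_{j\le\ell}t_jr_j$, define the *profile*

$$
y(u)\triangleq\sum_{j:\,u_j>u}t_j,\qquad u\ge0 .
$$

**Lemma 2.** *Under Condition 1,*

$$
q(x)=\sum_{j\le\ell}\big(u_jt_j-\tfrac12\eta_jt_j^2\big),\qquad
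\|x\|^2=\int_0^\infty y(u)^2\,du. \tag{5}
$$

*For $k<\ell$, the point $d_k(v)\triangleq s_k+\frac{u_k-v}{\eta_k}p_k$ satisfies*

$$
d_k(v)=\sum_{j\le k}\frac{u_j-v}{\eta_j}\,r_j,\qquad
q(d_k(v))=\frac12\sum_{j\le k}\frac{u_j^2-v^2}{\eta_j}. \tag{6}
$$

*Proof.* Since $b=r_0$, (4) gives $\langle b,r_j\rangle=u_j$ and hence the formula for $q(x)$. Next, $\langle r_i,r_j\rangle=\min\{u_i,u_j\}$ is the length of $[0,u_i)\cap[0,u_j)$, which gives the formula for $\|x\|^2$.

By (3), $p_k=\eta_k\sum_{j\le k}r_j/\eta_j$. Summing the updates and using $\alpha_i\eta_i=u_i-u_{i+1}$ yields $s_k=\sum_{j<k}(u_j-u_k)r_j/\eta_j$. This proves the first identity in (6). The second follows from (5). ∎

We call $v$ the *level*. We have $d_k(u_k)=s_k$ and $d_k(u_{k+1})=s_{k+1}$. As $v$ decreases from $u_k$ to $0$, both $\|d_k(v)\|$ and $q(d_k(v))$ increase.

By (5), the maximizer of $q$ over $\mathcal K_{k+1}$, which is the CG iterate, is

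$$
x_{k+1}=d_k(0)=\sum_{j\le k}\frac{u_j}{\eta_j}r_j,\qquad x_0=0. \tag{7}
$$

The CG search direction at $x_\ell$ lies in $\mathcal K_{\ell+1}$, is $H$-orthogonal to $\mathcal K_\ell$, and has positive inner product with $b$. These properties determine it up to a positive factor, and $r_\ell$ has all three whenever $r_\ell\neq0$. So CG and CR detect nonpositive curvature at the same index and along the same direction.

The two paths differ only in how they build up the coefficients $t_j$. CG raises them one at a time, each to its maximizer $u_j/\eta_j$. CR raises them together, keeping the marginal gains $u_j-\eta_jt_j$ equal to the common level $v$.

### 2.3 A Dual Bound without Convexity

We use the standard relations between CG and the Lanczos process [17], which need only positive definiteness on $\mathcal K_\ell$. Let $a_j$ and $\beta_j\ge0$ be the diagonal and off-diagonal Lanczos coefficients of $(H,b)$. The pivots

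$$
\pi_1=a_1,\qquad \pi_{j+1}=a_{j+1}-\beta_j^2/\pi_j
$$

satisfy $0<\pi_j\le\|H\|$ for $j\le\ell$. The CG residuals $b-Hx_j$, $0\le j\le\ell$, are mutually orthogonal, with norms

$$
\gamma_j=\|b\|\prod_{i\le j}\beta_i/\pi_i .
$$

The increments $x_j-x_{j-1}$, $1\le j\le \ell$, form an $H$-orthogonal basis of $\mathcal K_\ell$, with squared $H$-norms $\gamma_{j-1}^2/\pi_j$.

Write $z\in\mathcal K_\ell$ as $z=\sum_{j=1}^\ell W_j(x_j-x_{j-1})$, and set $W_0=1$ and $W_{\ell+1}=0$. Then $b-Hz=\sum_{j=0}^\ell(W_j-W_{j+1})(b-Hx_j)$, so

$$
\langle z,Hz\rangle=\sum_{j=1}^\ell W_j^2\frac{\gamma_{j-1}^2}{\pi_j},\qquad
\|b-Hz\|^2=\sum_{j=0}^\ell(W_j-W_{j+1})^2\gamma_j^2. \tag{8}
$$

Comparing with (7), and minimizing the second expression over $\mathcal K_j$, gives

$$
\frac{u_j^2}{\eta_j}=\frac{\gamma_j^2}{\pi_{j+1}},\qquad
\frac1{u_j}=\sum_{i\le j}\frac1{\gamma_i^2}\qquad(j<\ell). \tag{9}
$$

For $H\succeq0$ the following lemma is ordinary weak duality. Its content is that passing the curvature test is enough.

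**Lemma 3 (Dual bound).** *Under Condition 1, every $z\in\mathcal K_\ell$ satisfies*

$$
q_+\le\tfrac12\langle z,Hz\rangle+\Delta\|b-Hz\| .
$$

*Proof.* Let $H'=H+\delta I\succeq0$. Expanding $\langle x-z',H'(x-z')\rangle\ge0$ shows that, for all $x$ and $z'$,

$$
\langle b,x\rangle-\tfrac12\langle x,H'x\rangle\le\tfrac12\langle z',H'z'\rangle+\langle b-H'z',x\rangle .
$$

Hence $q_+\le\frac12\langle z',H'z'\rangle+\Delta\|b-H'z'\|$.

The pair $(H',b)$ has Lanczos coefficients $a_j+\delta$ and $\beta_j$. By induction its pivots satisfy $\pi_j'\ge\pi_j$, and therefore $\gamma_j'\le\gamma_j$. Form $z'$ from the CG increments of $(H',b)$, using the same weights $W_j$ as for $z$. By (8), $\langle z',H'z'\rangle\le\langle z,Hz\rangle$ and $\|b-H'z'\|\le\|b-Hz\|$. ∎

We also need to estimate the residual of a test vector.

**Lemma 4 (Residual estimate).** *Assume Condition 1. Let $u_\ell\le w\le u_0$, with $w\le u_{\ell-1}$ if $\ell\ge1$. For a bounded measurable function $\phi$, define*

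$$
z=\sum_{j<\ell}\Big(\frac1{\eta_j}\int_w^{u_j}\phi\,du\Big)r_j .
$$

*Then $\|b-Hz\|^2\le w+\int_w^{u_0}(1-\phi)^2\,du$.*

*Proof.* Let $\psi=1$ on $[0,w)$ and $\psi=1-\phi$ on $[w,u_0]$. Put $\rho=b-Hz$. By (4),

$$
\langle r_j,\rho\rangle=\int_0^{u_j}\psi\,du\qquad\text{for every } j\le\ell .
$$

Since $\rho\in\mathcal K_{\ell+1}$, we can write $\rho=\sum_{j\le\ell}t_jr_j$, with profile $y$. Then

$$
\|\rho\|^2=\sum_jt_j\langle r_j,\rho\rangle=\int_0^{u_0}y\psi\,du\le\|\rho\|\Big(\int_0^{u_0}\psi^2\,du\Big)^{1/2},
$$

by the Cauchy–Schwarz inequality and (5). ∎

## 3 Our Algorithm: Direct Truncation

### 3.1 Algorithm and Setup

**Algorithm 1 (Truncated CR).** The input is $H$, $b$, $\Delta$ and a tolerance $\kappa\ge0$. For $k=0,1,\dots$:

1. Compute $Hr_k$ and $\eta_k$. If $\eta_k\le0$, return $s_k+tr_k$, where $t>0$ is chosen to give norm $\Delta$. (`NPC`)
2. Compute $s_{k+1}$ and $r_{k+1}$ by (3), and set $\hat s_k=s_{k+1}$.
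3. If $\|\hat s_k\|\ge\Delta$, return the point of norm $\Delta$ on the segment $[s_k,\hat s_k]$. (`BND`)
4. If $\Delta\|r_{k+1}\|\le\kappa\,q(\hat s_k)$, return $\hat s_k$. (`SOL`)

For positive definite $H$, this is the path followed in [5]. For indefinite $H$, our results concern the curvature exit in line 1, which uses the residual direction as in [16, 19].

With $\kappa=0$, an interior exit occurs only at an exact solution of $Hs=b$, as in Yuan's setting. A positive $\kappa$ allows an earlier exit. The test in line 4 needs no additional product, since $Hs_{k+1}=b-r_{k+1}$.

### 3.2 Analysis of Algorithm 1

We state the two main results first.

**Theorem 1.** *Let $H$ be symmetric and $0\le\kappa\le1/c_\star-1$. Algorithm 1 stops after at most $n$ products and returns a feasible step with*

$$
q(s)\ge c_\star q_+\ge c_\star\big(q_\star-\tfrac12\delta\Delta^2\big).
$$

*In particular, $q(s)\ge c_\star q_\star$ whenever $H\succeq0$. The constant cannot be increased, even for positive definite matrices of order two.*

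**Theorem 2.** *Let $H$ be symmetric. Let $s^{\rm ST}$ be the Steihaug–Toint step, computed with zero residual tolerance. If Algorithm 1 exits with `BND` or `NPC`, or if $\kappa=0$, then $q(s)\ge q(s^{\rm ST})$.*

Theorem 2 compares the methods at equal radius. CR may use more products to reach that radius, which we address in Section 4.

**Remark 1.** One cannot replace $q_+$ by $q_\star$ in Theorem 1. Append a very negative diagonal entry to $H$ and a zero entry to $b$. This makes $q_\star$ arbitrarily large and leaves every Krylov subspace generated by $b$ unchanged. Corollary 1 below recovers the full guarantee from a rough eigenvector.

**Remark 2.** Taking $H=A^\top A$ and $b=A^\top h$ shows that truncated LSMR [6] attains the fraction $c_\star$ of the optimal reduction in $\|Ax-h\|^2$ over the ball. Taking the reduced Hessian and gradient on the null space of a constraint Jacobian gives the same guarantees for the projected CR iteration of [19], truncated as above.

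The proofs use three lemmas. We include a parameter $\theta\in[0,1]$ so that they also cover Section 4. Algorithm 1 corresponds to $\theta=1$.

**Definition 1.** A step $s$ with $\|s\|=\Delta$ is *$\theta$-admissible* if Condition 1 holds for some $\ell$ and

$$
s=\sum_{j<\ell}t_jr_j+t\,r_\ell,\qquad t_j=\frac{u_j-v}{\eta_j},
$$

where one of the following holds:

- **(B)** $\ell\ge1$, $t=0$, and $\theta u_\ell\le v\le u_{\ell-1}$;
- **(N)** $\eta_\ell\le0$, $t>0$, and $v=u_\ell$.

In both cases all coefficients are nonnegative. We write $\tau\triangleq t+\sum_{j<\ell}t_j>0$ for their sum.

**Lemma 5 (Decrease on the boundary).** *If $s$ is $\theta$-admissible, then for every $\xi>0$,*

$$
q(s)\ge\min\left\{\frac{(1+\theta)\xi}{1+\xi^2},\ \frac{1+\xi}{1+\xi+\xi^2}\right\}q_+ .
$$

*Proof.* Let $y$ be the profile of $s$, and let $w=\max\{v,u_\ell\}$. Then $v\ge\theta w$ and $0\le y\le\tau$. Also, $y=\tau$ on $[0,w)$ and $y=0$ on $[u_0,\infty)$. By (5),

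$$
\Delta^2=w\tau^2+\int_w^{u_0}y^2\,du. \tag{10}
$$

*Step 1: a lower bound on $q(s)$.* For $j<\ell$ we have $2u_jt_j-\eta_jt_j^2=t_j(u_j+v)$. In case (N) we also have $2u_\ell t-\eta_\ell t^2\ge t(u_\ell+v)$. Summing these relations gives

$$
2q(s)\ge\int_0^{u_0}y\,du+v\tau\ge(1+\theta)w\tau+\int_w^{u_0}y\,du. \tag{11}
$$

*Step 2: a test vector.* Put $\mu=\xi/\tau$ and $\phi=1/(1+\mu y)$. Let $z$ be the vector of Lemma 4. By (4), the Cauchy–Schwarz inequality, and $w\ge v$,

$$
\langle z,Hz\rangle=\sum_{j<\ell}\frac1{\eta_j}\Big(\int_w^{u_j}\phi\,du\Big)^2
\le\sum_{j<\ell}t_j\int_w^{u_j}\phi^2\,du=\int_w^{u_0}y\phi^2\,du .
$$

*Step 3: an upper bound on $q_+$.* Apply Lemma 3 together with

$$
2\Delta\|b-Hz\|\le\|b-Hz\|^2/\mu+\mu\Delta^2 .
$$

Using Step 2, Lemma 4 and (10), we obtain

$$
2q_+\le w\Big(\frac1\mu+\mu\tau^2\Big)+\int_w^{u_0}\Big(y\phi^2+\frac{(1-\phi)^2}{\mu}+\mu y^2\Big)du .
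$$

Since $1-\phi=\mu y\phi$, the integrand equals $y\big(\frac1{1+\mu y}+\mu y\big)$. The function $a\mapsto\frac1{1+a}+a$ is increasing on $[0,\infty)$, and $\mu y\le\xi$. Therefore

$$
2q_+\le\frac{1+\xi^2}{\xi}\,w\tau+\frac{1+\xi+\xi^2}{1+\xi}\int_w^{u_0}y\,du. \tag{12}
$$

Comparing (11) and (12) term by term proves the lemma. ∎

**Lemma 6 (Decrease in the interior).** *If $\eta_0,\dots,\eta_k>0$ and $0\le v\le u_{k+1}$, then*

$$
q_+\le q(d_k(v))+\Delta\|r_{k+1}\| .
$$

*Proof.* For $j\le k$ we have $(u_j-u_{k+1})^2\le u_j^2-v^2$. By (4) and (6), this gives $\langle s_{k+1},Hs_{k+1}\rangle\le2q(d_k(v))$. Apply Lemma 3 with $z=s_{k+1}$. ∎

**Lemma 7 (Comparison with CG).** *If $s$ is $\theta$-admissible, then $q(s)\ge q(s^{\rm ST})$.*

*Proof.* Parametrize the Steihaug–Toint path as $x(\sigma)$, where $\sigma$ is the sum of its coefficients in the residual basis. By Section 2.2, these coefficients are raised in order, each to its cap $u_j/\eta_j$. At the first index with $\eta_j\le0$ there is no cap. By (5), both $\|x(\sigma)\|$ and $q(x(\sigma))$ increase with $\sigma$.

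Since $t_j\le u_j/\eta_j$ for $j<\ell$, the point $x(\tau)$ exists and has the form

$$
x(\tau)=\sum_{j<\ell}t_j'r_j+t'r_\ell .
$$

For each $j<\ell$,

$$
\sum_{i\le j}t_i'=\min\Big\{\tau,\ \sum_{i\le j}\frac{u_i}{\eta_i}\Big\}\ge\sum_{i\le j}t_i .
$$

The two total sums are equal, so $0\le t'\le t$. Moreover, the profile of $x(\tau)$ is pointwise at least that of $s$. Hence $\|x(\tau)\|\ge\Delta$, and so $s^{\rm ST}=x(\sigma)$ for some $\sigma\le\tau$. It remains to show that $q(x(\tau))\le q(s)$.

By (5),

$$
q(x(\tau))-v\tau=\sum_{j<\ell}\Big((u_j-v)t_j'-\tfrac12\eta_jt_j'^2\Big)+\Big((u_\ell-v)t'-\tfrac12\eta_\ell t'^2\Big),
$$

and the same formula without primes gives $q(s)-v\tau$. Each term of the sum is maximized at $t_j'=t_j$. The last bracket vanishes in case (B). In case (N) it equals $\frac12|\eta_\ell|t'^2\le\frac12|\eta_\ell|t^2$. ∎

*Proof of Theorem 1.* Each iteration that is reached starts with $\|s_k\|<\Delta$ and $r_k\ne0$, so the exits are well defined. If $\eta_0,\dots,\eta_{n-1}>0$, then Lemma 1 gives $\mathcal K_n=\mathbb R^n$ and $H\succ0$, so $r_n=0$. Thus at most $n$ products are used.

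By (6), a `BND` output at iteration $k$ is $1$-admissible of type (B), with $\ell=k+1$. An `NPC` output is $1$-admissible of type (N), with $\ell=k$. In both cases, Lemma 5 with $\xi=\xi_\star$ and (2) give $q(s)\ge c_\star q_+$.

For a `SOL` output, Lemma 6 gives $q_+\le(1+\kappa)q(s)\le q(s)/c_\star$. Sharpness is shown in Example 1. ∎

*Proof of Theorem 2.* Lemma 7 covers `BND` and `NPC`. If $\kappa=0$ and the exit is `SOL`, then $u_{k+1}=0$, so $s=d_k(0)=x_{k+1}$. This point solves $Hs=b$ and lies inside the ball. Norms increase along the CG path, so $s^{\rm ST}=s$. ∎

Combining Theorem 1 with the hard-case step of Moré and Sorensen [18] gives the same constant for the nonconvex problem itself.

**Corollary 1.** *Let $\bar\delta\ge\delta$, and let $e$ be a unit vector with $\langle e,He\rangle\le-\frac{24}{25}\bar\delta$. Let $s$ be the output of Algorithm 1 for $H'=H+\bar\delta I$, with $\kappa$ as in Theorem 1. Then some point $x=s+te$ of norm $\Delta$ satisfies $q(x)\ge c_\star q_\star$.*

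*Proof.* Let $q'$ and $q_\star'$ denote the model and the optimal value for $H'$. The equation $\|s+te\|=\Delta$ has a nonnegative root and a nonpositive root. Choose one with $t\langle e,b-H's\rangle\ge0$. Since $|t|\le2\Delta$ and $\langle e,H'e\rangle\le\bar\delta/25$,

$$
q(x)=q'(x)+\tfrac12\bar\delta\Delta^2\ge q'(s)+\tfrac{21}{25}\cdot\tfrac12\bar\delta\Delta^2
\ge c_\star\big(q_\star'+\tfrac12\bar\delta\Delta^2\big)\ge c_\star q_\star .
$$

Here we used Theorem 1 and $21/25>c_\star$. ∎

## 4 Our Algorithm: Look-Ahead Truncation

### 4.1 Algorithm and Setup

Algorithm 1 can approach the boundary slowly when the residual norm stagnates (Example 3). In that case, the current search line may reach the boundary at a level only slightly below $u_{k+1}$. The following variant accepts such a point.

**Algorithm 2 (Look-ahead CR).** Fix $\theta\in[0,1)$. Run Algorithm 1 with the definition of $\hat s_k$ in line 2 replaced by

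$$
\hat s_k=d_k(\theta u_{k+1})=s_k+\frac{u_k-\theta u_{k+1}}{\eta_k}\,p_k .
$$

The CR recurrences are unchanged, and each iteration still uses one product. For $\theta=0$, the point $\hat s_k$ is the CG iterate $x_{k+1}$.

### 4.2 Analysis of Algorithm 2

For $\theta\in[1/3,1]$, let $\xi_\theta\in(0,1]$ solve $\theta(\xi+\xi^2+\xi^3)=1$. Define

$$
c(\theta)\triangleq\begin{cases}(1+\theta)/2,&0\le\theta\le1/3,\\[2pt] 1-\theta\xi_\theta^3,&1/3\le\theta\le1.\end{cases}
$$

This function is continuous, with $c(0)=1/2$, $c(1/2)>0.733$, $c(0.9)>0.824$ and $c(1)=c_\star$.

**Theorem 3.** *Let $H$ be symmetric, $\theta\in[0,1)$, and $0\le\kappa\le1/c(\theta)-1$. The output $s$ of Algorithm 2 is feasible and has the following properties.*

1. *It satisfies $q(s)\ge c(\theta)q_+$. For $\theta\le1/3$ this constant is sharp.*
2. *The conclusion of Theorem 2 holds. If $\theta=\kappa=0$, Algorithm 2 uses exactly as many products as the Steihaug–Toint method.*
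3. *If $\kappa>0$, the number of products is at most*

$$
1+\frac1\kappa\sqrt{\frac{2(1+\kappa)}{1-\theta^2}\cdot\frac{\|H\|\Delta^2}{q_+}} .
$$

Part 2 gives a replacement for the Steihaug–Toint step that uses no more products and never has a smaller decrease. Example 4 shows that the order in part 3 is optimal for Krylov methods.

*Proof.* We have $\|s_{k+1}\|\le\|\hat s_k\|$, so each iteration again starts inside the ball. Termination follows as in Theorem 1. By (6), outputs of type `BND` and `NPC` are $\theta$-admissible.

*Part 1.* For $\theta\le1/3$, take $\xi=1$ in Lemma 5. The minimum there is $\min\{(1+\theta)/2,\,2/3\}=c(\theta)$. For $\theta\ge1/3$, take $\xi=\xi_\theta$. Both entries of the minimum then equal $1-\theta\xi_\theta^3$. Lemma 6 handles the `SOL` exit. Sharpness is shown in Example 2.

*Part 2.* The proof of Theorem 2 applies without change. If $\theta=\kappa=0$, the three exits occur when $\eta_k\le0$, when $\|x_{k+1}\|\ge\Delta$, and when $Hx_{k+1}=b$. By Section 2.2, these are exactly the Steihaug–Toint tests.

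*Part 3.* Suppose iteration $k$ ends without an exit. Put $N=k+1$ and $R=\|r_{k+1}\|>0$. By (9), the bound $\pi_j\le\|H\|$, and the Cauchy–Schwarz inequality,

$$
\sum_{j\le k}\frac{u_j^2}{\eta_j}\ge\frac1{\|H\|}\sum_{j\le k}\gamma_j^2
\ge\frac{N^2}{\|H\|\sum_{j\le k}\gamma_j^{-2}}=\frac{N^2u_k}{\|H\|}\ge\frac{N^2R^2}{\|H\|}.
$$

Using (6) and the failure of the `SOL` test, we obtain

$$
\frac{1-\theta^2}{2}\cdot\frac{N^2R^2}{\|H\|}\le\frac{1-\theta^2}{2}\sum_{j\le k}\frac{u_j^2}{\eta_j}\le q(\hat s_k)<\frac{\Delta R}{\kappa}. \tag{13}
$$

Lemma 6 then gives $q_+<(1+1/\kappa)\Delta R$. Eliminating $R$ yields

$$
N^2<\frac{2\|H\|\Delta}{(1-\theta^2)\kappa R}<\frac{2(1+\kappa)\|H\|\Delta^2}{(1-\theta^2)\kappa^2q_+}.
$$

The terminating iteration adds one more product. ∎

## 5 Worst-Case Examples

**Example 1 (The constant $c_\star$ is attained).** Write $\xi=\xi_\star$, and take

$$
H=\operatorname{diag}(0,1),\qquad b=(\omega,1),\qquad
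\omega^2=\frac{1-(1+\xi)^{-2}}{\xi^{-2}-1},\qquad \Delta=\|b\| .
$$

Then $\alpha_0=1$, so Algorithm 1 returns $s=b$, with $2q(s)=2\omega^2+1$.

The vector $x=(\omega/\xi,\,1/(1+\xi))$ has norm $\Delta$ and satisfies $(H+\xi I)x=b$. It is therefore optimal. By (2),

$$
2q_\star=\langle b,x\rangle+\xi\Delta^2=\omega^2\,\frac{1+\xi^2}{\xi}+\frac{1+\xi+\xi^2}{1+\xi}=\frac{2\omega^2+1}{c_\star}.
$$

For a positive definite version, use $H=\operatorname{diag}(\varepsilon,1)$ and $\Delta=\|s_1\|$. By continuity, the ratio tends to $c_\star$ as $\varepsilon\downarrow0$.

The returned step is also the best feasible point of $\mathcal K_1$. Thus even exact optimization over the subspace explored by CR has no better worst-case constant.

**Example 2 (CG and small look-ahead parameters).** Let $H=\operatorname{diag}(0,1)$ and $b=(\sqrt a,\sqrt{1-a})$, with $0<a<1$. Then $u_0=1$, $u_1=a$ and $\eta_0=1-a$.

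For $\Delta=(1-\theta a)/(1-a)$, Algorithm 2 returns $s=\Delta b$, and $q(s)=\Delta(1+\theta a)/2$. The feasible point $(\Delta,0)$ gives $q_\star\ge\Delta\sqrt a$. Hence

$$
\frac{q(s)}{q_\star}\le\frac{1+\theta a}{2\sqrt a}\longrightarrow\frac{1+\theta}{2}\qquad(a\uparrow1).
$$

For $\theta=0$, this $s$ is also the Steihaug–Toint step, so Yuan's constant is sharp.

**Example 3 (Direct truncation can be slow).** Let $B$ be lower bidiagonal, with ones on the diagonal and twos below it. Take $H=BB^\top$, $b=e_1$, $\Delta\ge1$ and $n\ge3\Delta$. Then $\pi_j=1$, and $\gamma_j=2^j$ for $j<n$. By (9), for $j<n$,

$$
u_j=\frac{3/4}{1-4^{-j-1}},\qquad \frac{u_j^2}{\eta_j}=4^j,\qquad
\frac{u_j-3/4}{\eta_j}=\frac1{4u_j}\le\frac13 .
$$

Since $\|r_j\|\le1$, (6) gives $\|s_k\|\le k/3$ for $k<n$.

For $k+1<n$ and $\kappa\le1/c_\star-1$, the `SOL` test fails whenever it is reached. Indeed, $\|r_{k+1}\|>\sqrt3/2$ and $q(s_{k+1})\le\|s_{k+1}\|<\Delta$. Algorithm 1 therefore uses at least $3\Delta$ products.

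In contrast, (6) gives $\|\hat s_k\|\ge q(\hat s_k)\ge\frac12(1-\theta^2)4^k$ for Algorithm 2. It stops after $O\big(1+\log(\Delta/(1-\theta^2))\big)$ products.

**Example 4 (The product bound has optimal order).** Let $H$ be the Laplacian of a path on $n$ vertices, so that $0\preceq H\preceq4I$. Take $b=e_1$ and $\Delta=n^{3/2}$. The vector with all entries equal to $n$ is feasible, so $q_\star\ge n$. Consequently, $\sqrt{\|H\|\Delta^2/q_\star}\le2n$.

For $k<n$, every $x\in\mathcal K_k$ is supported on its first $k$ coordinates. The Cauchy–Schwarz inequality gives $\langle x,Hx\rangle\ge\langle e_1,x\rangle^2/k$, so $q(x)\le k/2<q_\star/2$. Attaining even the fraction $1/2$ therefore requires a Krylov subspace of dimension

$$
n\ge\tfrac12\sqrt{\|H\|\Delta^2/q_\star}.
$$

## 6 Conclusion and Future Directions

CG is the better model minimizer on a fixed Krylov subspace, but CR is the better one at a fixed radius. Truncated CR never has a smaller decrease than truncated CG. Its exact worst-case fraction on convex models is $0.8392\ldots$, compared with $1/2$ for CG. Curvature detection extends the guarantee to indefinite models in the sense of Theorem 1, and look-ahead keeps the number of products at the optimal order.

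We have not determined the sharp look-ahead constant for $1/3<\theta<1$. Our analysis also assumes exact arithmetic, and we report no numerical experiments. The effects of lost orthogonality, and the practical choice of $\theta$ within an outer trust-region method, remain to be studied.

## A Proof of Lemma 1

We prove the following statements by induction on $k<\ell$:

- for each $j\le k$, both $r_0,\dots,r_j$ and $p_0,\dots,p_j$ span $\mathcal K_{j+1}$;
- both $r_k$ and $Hp_k$ are orthogonal to $H\mathcal K_k$.

They are immediate for $k=0$. Assume they hold at $k$. Then $\langle r_k,Hp_k\rangle=\eta_k>0$, so $Hp_k\ne0$ and $\alpha_k>0$. The choice of $\alpha_k$ makes $r_{k+1}$ orthogonal to $Hp_k$. It is also orthogonal to $H\mathcal K_k$, and hence to $H\mathcal K_{k+1}$.

This orthogonality is the optimality condition for $s_{k+1}$ to minimize the residual over $\mathcal K_{k+1}$. By Pythagoras' theorem, it also gives

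$$
u_k-u_{k+1}=\alpha_k^2\|Hp_k\|^2=\alpha_k\eta_k .
$$

The identities $Hp_i=(r_i-r_{i+1})/\alpha_i$, for $i\le k$, show that $r_0,\dots,r_{k+1}$ span $\mathcal K_{k+2}$. If $k+1<\ell$, then by (3) so do $p_0,\dots,p_{k+1}$. The same identities give

$$
\langle Hr_{k+1},Hp_i\rangle=0\quad(i<k),\qquad
\langle Hr_{k+1},Hp_k\rangle=-\frac{\eta_{k+1}}{\alpha_k}.
$$

Since $(\eta_{k+1}/\eta_k)\|Hp_k\|^2=\eta_{k+1}/\alpha_k$, we obtain $Hp_{k+1}\perp H\mathcal K_{k+1}$. This completes the induction.

For $i<j\le\ell$, we have $r_i\in\mathcal K_j$ and $r_i-r_j\in H\mathcal K_j$. The relation $r_j\perp H\mathcal K_j$ therefore gives both inner products in (4). Finally, $r_0,\dots,r_{\ell-1}$ are $H$-orthogonal and have positive curvatures. They are thus linearly independent, and $H$ is positive definite on their span. ∎
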